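\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hth}{\hat\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\CRB}{\mathrm{CRB}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Optimal Lower Bound on the Bayesian MSE\\ Based on the Fisher Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal-bias bound of Ben-Haim and Eldar bounds the Bayesian mean-squared error (MSE) in terms of the prior density and the Fisher information. We determine the largest lower bound that can be computed from these two functions. It is given by a variational formula, holds for all estimators in any dimension, and is attained by some measurement model. For a scalar parameter it can be computed by semidefinite programming. It coincides with the optimal-bias bound only in the presence of an exponential family, and can exceed it by an arbitrarily large factor. At high signal-to-noise ratio (SNR) we find its exact second-order expansion, which contains a new term measuring how far the Fisher matrix is from being a Hessian. For a uniform prior on a ball the improvement is strict in every dimension and at every SNR, and in one dimension a closed form is obtained at low SNR.
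\end{abstract}

\section{Introduction}

In Bayesian estimation, a vector $\theta$ with prior density $p$ is to be recovered from a measurement $x$, and an estimator $\hth$ is commonly judged by its mean-squared error (MSE) $E\{\|\hth-\theta\|^2\}$. The minimum MSE (MMSE) is achieved by the posterior mean, but evaluating it calls for integration over the entire measurement space. Lower bounds that use only a summary of the measurement model are therefore valuable. The most common summary is the Fisher information matrix $J(\theta)$.

Many bounds depend on $p$ and $J$ alone. One line of work begins with the van Trees inequality \cite{vantrees} and inserts a weight function into it \cite{borovkov,bmz,gill}. The weight was optimized by Tsang \cite{tsang} and by Aharon and Tabrikian \cite{aharon}, and the recent augmented van Trees inequality of E.~H.~Young \cite{young26} has the same form. Entropic refinements are given in \cite{aras}. A second line averages the biased Cram\'er--Rao bound (CRB) over the prior and minimizes over the bias \cite{young71,brown}. Its vector form is the optimal-bias bound (OBB) of Ben-Haim and Eldar \cite{obb}, who showed that the OBB is tight to leading order at low and at high signal-to-noise ratio (SNR). As we recall below, the OBB dominates the weighted van Trees inequalities. Bounds of the Ziv--Zakai and Weiss--Weinstein types \cite{zz,ww} use more of the model than $J$, and are not considered here.

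These results leave open how much can be deduced from $p$ and $J$. This paper answers that question. We construct a bound $B(p,J)$, which we call the optimal-score bound (OSB), and prove that it equals the least MMSE among all models whose Fisher information is at most $J$. Thus no bound based on $p$ and $J$ can exceed it. We then show how to compute the OSB for a scalar parameter, determine when it improves on the OBB, find its second-order behavior at high SNR, and evaluate it in the example of \cite{obb}.

Several of our tools are borrowed. The derivation starts from the variational description of Fisher information used by Huber \cite{huber}. Optimizing a channel against an \emph{averaged} Fisher information has been studied in economics \cite{hebert} and in privacy \cite{farokhi}; here the constraint is a matrix inequality at every $\theta$, and the averaging weight becomes a dual variable. Our semidefinite program adapts a device from quantum estimation \cite{personick,conlon}. Second-order corrections to the CRB of a \emph{given} model are classical \cite{amari} and remain under study \cite{krishnan}, but they involve quantities that $J$ does not determine. The correction found here is a function of $J$ alone.

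Section~\ref{se:bound} derives the OSB, and Section~\ref{se:opt} shows that it is optimal. Section~\ref{se:calc} treats its calculation. Section~\ref{se:props} compares it with the OBB, and Section~\ref{se:ex} examines the uniform prior. The longer proofs are in the appendices.

\section{The Optimal-Score Bound}
\label{se:bound}

Throughout, $\Theta\subseteq\RR^n$ is open, $p$ is a probability density that is positive on $\Theta$, and $J$ is a locally bounded Borel function on $\Theta$ whose values are positive semidefinite matrices. As in \cite{obb}, $E\{\cdot\}$ denotes expectation over $\theta$ and $x$, while $E\{\cdot\,;\theta\}$ is over $x$ only. The Jacobian of $b$ is $Db$, the derivative in a direction $v$ is $\partial_v$, and $\preceq$ is the semidefinite order. ``Almost everywhere'' (a.e.) refers to Lebesgue measure.

\subsection{Models with Bounded Information}

A \emph{model} is a jointly measurable family of probability densities $f(x;\theta)$, with respect to a $\sigma$-finite measure $\nu$, for which $\psi_\theta=\sqrt{f(\cdot\,;\theta)}$ is a locally Lipschitz map from $\Theta$ to $L^2(\nu)$. Such a map is differentiable a.e., and the Fisher information of the model is
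\[
F(\theta)=4\int\nabla\psi\,\nabla\psi^T d\nu .
\]
We write $\cM(J)$ for the class of models with $F\preceq J$ a.e.

A continuous family $\psi_\theta$ belongs to $\cM(J)$ provided that, in every ball whose closure lies in $\Theta$,
\begin{equation}\label{eq:seg}
\|\psi_{\theta+h}-\psi_\theta\|\le\frac12\int_0^1\sqrt{h^TJ(\theta+th)h}\;dt
\end{equation}
for each $h$ and a.e.\ $\theta$. Indeed, \eqref{eq:seg} gives the Lipschitz property, and Lebesgue differentiation along lines in countably many directions gives $F\preceq J$. In particular, $\cM(J)$ contains the models of \cite{obb}, in which $f$ is continuously differentiable in $\theta$ and has bounded Fisher information $J$. For these, \eqref{eq:seg} follows by integrating the derivative of $\sqrt{f+\delta}$ along the segment, using Minkowski's inequality, and letting $\delta\to0$.

If $T(\theta,x)$ and $\nabla_\theta T$ are locally bounded in $\theta$, uniformly in $x$, and are continuous in $\theta$, then $E\{T;\theta\}$ is locally Lipschitz and
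\begin{equation}\label{eq:diff}
\nabla E\{T;\theta\}=E\{\nabla_\theta T;\theta\}+2\int T\psi\nabla\psi\,d\nu\quad\text{a.e.}
\end{equation}
Taking $T=1$ gives $\int\psi\nabla\psi\,d\nu=0$.

\subsection{The Optimal-Bias Bound}

For bounded, positive definite $J$, the OBB is
\begin{gather}
B_0(p,J)=\min_b Z[b],\qquad Z[b]=\int_\Theta\CRB[b,\theta]\,p(\theta)\,d\theta,\label{eq:obb}\\
\CRB[b,\theta]=\|b\|^2+\Tr\big((I+Db)J^{-1}(I+Db)^T\big).\notag
\end{gather}
The minimum is over weakly differentiable $b$ with $b,Db\in L^2(p)$. By \cite[Theorem~1]{obb}, it is a lower bound on the MSE and is achieved by a unique function $\bar b$.

Let $V$ be a smooth, compactly supported matrix function, and take its divergence row by row. Applying the Cauchy--Schwarz inequality to $\int\Tr V=\int[\Tr((I+Db)V^T)+b^T\dv V]$ yields
\[
\frac{\left(\int\Tr V\,d\theta\right)^2}{\int\left(\Tr(VJV^T)+\|\dv V\|^2\right)p^{-1}d\theta}\le B_0(p,J).
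\]
The left side is the weighted van Trees bound \cite{bmz,gill,young26}. The OBB is therefore the natural benchmark.

\subsection{A Bayesian Bound from Trial Scores}

The OBB applies the CRB to the $n$ components of the estimator. However, the CRB also holds for every nonlinear function of the estimator, and we will impose all of these constraints at once.

A \emph{test pair} consists of a weight $\Lambda$ and a trial score $s$. The weight is a smooth, compactly supported function on $\Theta$ whose values are positive semidefinite matrices. The trial score is a function $s:\Theta\times\RR^n\to\RR^n$ such that $s(\theta,a)$ and $D_\theta s(\theta,a)$ are bounded and continuous. Put
\begin{equation}\label{eq:Gamma}
\Gamma(\theta,a)=2\dv_\theta(\Lambda s)+s^T\Lambda s+\Tr(\Lambda J).
\end{equation}
Consider a model in $\cM(J)$ and any measurable estimator $\hth(x)$, and evaluate $s$ at $a=\hth(x)$. The function $E\{\Lambda s;\theta\}$ is Lipschitz with compact support, so its divergence integrates to zero. Together with \eqref{eq:diff}, this gives
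\begin{align}
0&\le\iint(2\nabla\psi-s\psi)^T\Lambda(2\nabla\psi-s\psi)\,d\nu\,d\theta\notag\\
&=\int\Big(\Tr(\Lambda F)+E\{2\dv_\theta(\Lambda s)+s^T\Lambda s;\theta\}\Big)d\theta
\le\int E\{\Gamma(\theta,\hth);\theta\}\,d\theta.\label{eq:basic}
\end{align}
Subtracting the last integral from the MSE, we find that
\[
\MSE\ge\int E\{p(\theta)\|\hth-\theta\|^2-\Gamma(\theta,\hth);\theta\}\,d\theta .
\]
An expectation is no smaller than the infimum of its argument. Hence the MSE is at least
\begin{equation}\label{eq:osb}
B(p,J)\triangleq\sup_{\Lambda,s}\int_\Theta\inf_{a\in\RR^n}\Big[p(\theta)\|a-\theta\|^2-\Gamma(\theta,a)\Big]d\theta .
\end{equation}
This is the OSB. Each individual test pair already yields a valid bound.

\section{Optimality of the Bound}
\label{se:opt}

Replacing an expectation by an infimum may appear wasteful. Our main result, proved in Appendix~\ref{ap:main}, is that after optimization nothing has been lost.

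\begin{theorem}\label{th:main}
For every model in $\cM(J)$ and every estimator,
\[
E\{\|\hth-\theta\|^2\}\ge B(p,J).
\]
Moreover, some model in $\cM(J)$ has MMSE equal to $B(p,J)$. If $B(p,J)<\infty$, this model can be chosen so that $x\in\RR^n$ and $\hth=x$ achieves the bound.
\end{theorem}

The theorem requires no smoothness of $p$, $J$ or $\partial\Theta$, no moment condition, and no regularity of the estimator. One might still hope for a better bound that applies only to smooth models whose information is exactly $J$. The next result rules this out.

\begin{theorem}\label{th:exact}
Let $J$ be continuous and positive definite, and let $E\{\|\theta\|^2\}<\infty$. For every $\eps>0$ there is a model whose densities are strictly positive and continuously differentiable in $\theta$, whose Fisher information equals $J(\theta)$ at every point, and whose MMSE is at most $B(p,J)+\eps$.
\end{theorem}

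Bayesian bounds are often used to bound the worst-case risk \cite{gill,young26}. The OSB is optimal for this purpose too.

\begin{corollary}\label{co:minimax}
The minimum of $\sup_\theta E\{\|\hth-\theta\|^2;\theta\}$, over all models in $\cM(J)$ and all estimators, equals $\sup_pB(p,J)$, where $p$ ranges over the positive densities on $\Theta$.
\end{corollary}

Both statements are also proved in Appendix~\ref{ap:main}.

\section{Calculating the Bound}
\label{se:calc}

By Theorem~\ref{th:main}, test pairs approach $B$ from below and models approach it from above. For a scalar parameter, both searches can be replaced by a finite convex program.

Let $\Theta$ be an interval of length $L$, and suppose $J\le J_0$. Divide $\Theta$ into $m$ intervals of length at most $h$, with prior probabilities $p_i$. Choose one point from each, $\theta_1<\dots<\theta_m$, and set
\[
d_i=\int_{\theta_i}^{\theta_{i+1}}\sqrt J\,d\theta,\qquad c_i=\cos\big(\tfrac12\min(d_i,\pi)\big).
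\]

\begin{theorem}\label{th:sdp}
Let $\beta_m$ be the infimum of $\sum_ip_i(Y_{ii}-2\theta_iX_{ii}+\theta_i^2)$ over real symmetric $m\times m$ matrices $G,X,Y$ satisfying
\[
\begin{pmatrix}G&X\\X&Y\end{pmatrix}\succeq0,\qquad G_{ii}=1,\qquad G_{i,i+1}\ge c_i .
\]
Then $|B(p,J)-\beta_m|\le h\,(2L+L^2\sqrt{J_0})$.
\end{theorem}

The proof, in Appendix~\ref{ap:sdp}, also converts any feasible point into a model with at most $m$ outcomes.

\section{Properties}
\label{se:props}

In this section $J$ is bounded and positive definite, and $E\{\|\theta\|^2\}<\infty$.

\subsection{When the Optimal-Bias Bound Is Optimal}

Attainment of the CRB on an open set is known to force an exponential family \cite{wijsman}. Since the OSB is attained, this principle shows when it can coincide with the OBB. The proof is in Appendix~\ref{ap:eq}.

\begin{theorem}\label{th:eq}
We always have $B(p,J)\ge B_0(p,J)$. Suppose further that $p$ and $J$ are continuous, and let $U\subseteq\Theta$ be a connected open set on which $m(\theta)=\theta+\bar b(\theta)$ is $C^1$ with nonsingular Jacobian $M$. If $B=B_0$, then there is an exponential family $\exp(\eta(\theta)^Tx-\kappa(\theta))\,\nu(dx)$ on $\RR^n$, with $\eta\in C^1(U)$, such that
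\begin{equation}\label{eq:nef}
E\{x;\theta\}=m(\theta),\qquad D\eta=M^{-T}J\qquad(\theta\in U).
\end{equation}
Conversely, if such a family exists with $U=\Theta$, then $B=B_0$.
\end{theorem}

Since $B$ lies between $B_0$ and the MMSE, it inherits the tightness of the OBB at low and high SNR. Between these extremes, the two bounds need not be comparable.

\begin{proposition}\label{pr:ratio}
Let $\Theta=(-1,1)$ and $J=1$, and let the priors $p_k$ converge weakly to the uniform distribution on $\{-\frac12,\frac12\}$. Then $B_0(p_k,J)\to0$, whereas $\liminf_kB(p_k,J)\ge\frac14\cos^2\frac12$.
\end{proposition}

\begin{proof}
Fix a smooth $b$ on $[-1,1]$ with $b=0$ and $b'=-1$ at $\pm\frac12$. Then $\CRB[b,\cdot]$ is continuous and vanishes at these points, so $Z[b]\to0$.

For the second claim we use a Hellinger argument in the manner of Le Cam. Let $\theta'$ be an independent copy of $\theta$, and let $\bar f$ be the marginal density of $x$. The MMSE equals $\frac12E\{(\theta-\theta')^2\int\psi_\theta^2\psi_{\theta'}^2/\bar f\,d\nu\}$. By the Cauchy--Schwarz inequality, the inner integral is at least $(\int\psi_\theta\psi_{\theta'}d\nu)^2$. The curve $\psi_\theta$ lies on the unit sphere and has speed at most $\frac12$. Hence, by Theorem~\ref{th:main},
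\[
B\ge\tfrac12E\big\{(\theta-\theta')^2\cos^2\tfrac12(\theta-\theta')\big\}\to\tfrac14\cos^2\tfrac12 .\qedhere
\]
\end{proof}

\subsection{Second-Order Behavior at High SNR}

With $N$ independent observations the information is $NJ$, and \cite[Theorem~6]{obb} states that $NB_0\to E\{\Tr J^{-1}\}$. We now find the best possible next term.

Write $W=J^{-1}$. At a given point $\theta$, choose orthonormal coordinates in which $W(\theta)=\diag(w_1,\dots,w_n)$, and define
\begin{equation}\label{eq:K}
K(\theta)=\frac12\sum_{i,j,l}\frac{w_i^2w_j^2w_l}{w_i+w_j+w_l}\,\big(\partial_iJ_{jl}-\partial_jJ_{il}\big)^2 .
\end{equation}
The following theorem is proved in Appendix~\ref{ap:high}, where $K$ is also expressed in arbitrary orthonormal coordinates.

\begin{theorem}\label{th:high}
Suppose $\sqrt p\in H_0^1(\Theta)$, and suppose $J$ extends to a smooth function on $\RR^n$ for which $J$, $J^{-1}$ and each derivative of $J$ are bounded. Let $g=p^{-1}\dv(pW)$. As $N\to\infty$,
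\begin{align}
B_0(p,NJ)&=\frac{E\{\Tr W\}}N-\frac{E\{\|g\|^2\}}{N^2}+o(N^{-2}),\label{eq:B0exp}\\
B(p,NJ)&=\frac{E\{\Tr W\}}N-\frac{E\{\|g\|^2\}}{N^2}+\frac{E\{K\}}{N^2}+o(N^{-2}).\label{eq:Bexp}
\end{align}
\end{theorem}

The function $K$ vanishes identically if and only if $\partial_iJ_{jl}$ is symmetric in all three indices, that is, if and only if $J$ is locally the Hessian of a function. In that case, which includes $n=1$, the OBB is optimal to second order. In every other case it misses a positive term of order $N^{-2}$. The lower bound in \eqref{eq:Bexp} applies to all models in $\cM(NJ)$, with no assumption of independence or of higher moments.

For example, let $\theta=(\mu,v)$ be the mean and variance of a Gaussian distribution, restricted to a bounded set on which $v$ is bounded away from zero. Then $J=\diag(1/v,1/(2v^2))$, and \eqref{eq:K} gives $K=2v^2/(1+v)$.

\section{Example: Uniform Prior}
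\label{se:ex}

We return to the example of \cite[Section~VI]{obb}, in which $p$ is uniform on the ball $\|\theta\|<r$ and $J=\sigma^{-2}I$. The optimal bias found there is
\begin{equation}\label{eq:bessel}
\bar b(\theta)=C\rho^{-n/2}I_{n/2}(\rho/\sigma)\,\theta,\qquad\rho=\|\theta\|,
\end{equation}
where $C\ne0$ and $I_{n/2}$ is a modified Bessel function. For $n=1$ this becomes $\bar b=-\sigma\sinh(\theta/\sigma)/\cosh u$, with $u=r/\sigma$, and $B_0=\sigma^2(1-u^{-1}\tanh u)$.

\begin{corollary}\label{co:strict}
In this example, $B>B_0$ for all $n$, $r$ and $\sigma$.
\end{corollary}

\begin{proof}
By scaling we may take $\sigma=1$. Suppose $B=B_0$, so that Theorem~\ref{th:eq} applies.

If $n=1$, then $m'=1-\cosh\theta/\cosh r>0$ on $\Theta$, and $d/d\eta=m'\,d/d\theta$. Successive derivatives of $m$ with respect to $\eta$ give the cumulants of $x$:
\[
\kappa_2=m'^2,\qquad\kappa_3=2m'^2m'',\qquad\kappa_4=4m'^2m''^2+2m'^3m'''.
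\]
The variance of $(x-m)^2-(\kappa_3/\kappa_2)(x-m)$ is therefore
\[
\kappa_4+2\kappa_2^2-\kappa_3^2/\kappa_2=2m'^3\,(1-2\cosh\theta/\cosh r).
\]
This is negative near $\theta=r$, which is impossible.

If $n\ge2$, write $m(\theta)=\mu(\rho)\theta/\rho$. By \eqref{eq:bessel}, $\mu$ is analytic and is not affine. Hence $\mu$, $\mu'$ and $\mu-\rho\mu'$ are all nonzero on some annulus $U$. There,
\[
M^{-T}=D\big(\rho\theta/\mu\big)+c(\rho)\,\theta\theta^T,\qquad c=\frac{(1-\rho\mu'/\mu)^2}{\rho^2\mu'}\ne0 .
\]
By \eqref{eq:nef}, $c\,\theta\theta^T$ must be a Jacobian. But $\partial_k(c\theta_i\theta_j)-\partial_j(c\theta_i\theta_k)=c(\delta_{ik}\theta_j-\delta_{ij}\theta_k)$ is not zero.
\end{proof}

In one dimension and at low SNR, the extremal model consists of a single bit. The proof is in Appendix~\ref{ap:unif}.

\begin{theorem}\label{th:unif}
If $n=1$ and $u=r/\sigma\le1$, then
\begin{equation}\label{eq:closed}
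B=\frac{r^2}3-\sigma^2\Big(\frac{\sin u}u-\cos u\Big)^2 .
\end{equation}
Equality in Theorem~\ref{th:main} holds for the model $\Pr\{x=\pm1;\theta\}=\frac12(1\pm\sin(\theta/\sigma))$.
\end{theorem}

For the Gaussian measurement $x\sim N(\theta,\sigma^2)$ of \cite{obb}, the best linear estimator has MSE $\sigma^2u^2/(3+u^2)$. This quantity and \eqref{eq:closed} both equal $\sigma^2(u^2/3-u^4/9+O(u^6))$, and the MMSE lies between them. Thus the OSB has the exact coefficient of $u^4$, whereas $B_0=\sigma^2(u^2/3-2u^4/15+O(u^6))$. Table~\ref{ta:1} evaluates the three formulas. The gain is small in absolute terms here, because the OBB is already close to the MMSE.

\begin{table}[h]
\centering
\caption{Uniform prior on $(-u,u)$, with $\sigma=1$}
\label{ta:1}
\begin{tabular}{cccc}
\hline
$u$&OBB&OSB&Upper bound on the Gaussian MMSE\\
\hline
0.25&0.020325&0.020405&0.020408\\
0.5&0.075766&0.076729&0.076923\\
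1&0.238406&0.242631&0.250000\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}

The prior and the Fisher information determine a best possible lower bound on the Bayesian MSE, namely \eqref{eq:osb}. Any further improvement must use additional properties of the model. Some questions about evaluating the bound remain. We have proved the closed form \eqref{eq:closed} only for $r\le\sigma$, and we do not claim that this range is maximal. The finite program of Theorem~\ref{th:sdp} is limited to scalar parameters, and Theorem~\ref{th:high} does not cover priors that jump at the boundary.

\appendices

\section{Technical Lemmas}

\begin{lemma}\label{le:model}
Let $Q_\theta$ be a measurable family of probability measures on a compact metric space $\Sph$. Suppose that for every $T\in C(\Sph)$, the function $m_T(\theta)=\int T\,dQ_\theta$ has a weak gradient which satisfies, for a.e.\ $\theta$ and all $v$,
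\begin{equation}\label{eq:cr}
(\partial_vm_T)^2\le\Var(T;\theta)\;v^TJv .
\end{equation}
Then, after a change on a null set of values of $\theta$, the family is a model in $\cM(J)$.
\end{lemma}

\begin{proof}
Work in a ball on which $J\preceq c^2I$. Each $m_T$ agrees a.e.\ with a function whose Lipschitz constant is at most $c\sup|T|$. Using a countable dense subset of $C(\Sph)$, we see that $Q_\theta$ is Lipschitz in total variation off a null set. Modify it on that set so that it is Lipschitz everywhere. It is then dominated by $\nu=\sum_k2^{-k}Q_{\theta_k}$, where $(\theta_k)$ is dense in $\Theta$, and $\psi_\theta$ is continuous. It remains to verify \eqref{eq:seg}.

Let $(T_j)$ be a finite continuous partition of unity on $\Sph$, and put $q_j=m_{T_j}$. Apply \eqref{eq:cr} to $\sum_jc_jT_j$ with rational $c_j$, and extend by continuity. For a.e.\ $\theta$ and all real $c_j$, this gives
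\[
\Big(\sum_jc_j\partial_vq_j\Big)^2\le\Big(\sum_jc_j^2q_j\Big)v^TJv .
\]
The choice $c_j=\partial_vq_j/(q_j+\delta)$ yields $\sum_j(\partial_vq_j)^2/(q_j+\delta)\le v^TJv$. Integrating along segments and letting $\delta\to0$, we obtain \eqref{eq:seg} for the vector $(\sqrt{q_j})_j$.

Now take a sequence of partitions whose supports have diameters tending to zero, and pick $a_j$ in the support of $T_j$. The measures $\sum_jq_j(\theta)\delta_{a_j}$ converge weakly to $Q_\theta$. The Hellinger distance is weakly lower semicontinuous, so \eqref{eq:seg} passes to the limit.
\end{proof}

\begin{lemma}\label{le:ibp}
Under the conditions of Theorem~\ref{th:high}, $g\in L^2(p)$, and every weakly differentiable $H:\Theta\to\RR^n$ with $H,DH\in L^2(p)$ satisfies $E\{g^TH+\Tr(W\,DH)\}=0$.
\end{lemma}

\begin{proof}
The first claim holds because $\nabla p/p=2\nabla\sqrt p/\sqrt p\in L^2(p)$. For the second, truncation and dominated convergence allow us to assume that $H$ is bounded. Let $v_k\in C_c^\infty(\Theta)$ converge to $\sqrt p$ in $H^1$. The functions $u_k=\min(v_k^+,\sqrt p)$ are bounded, compactly supported, and also converge to $\sqrt p$ in $H^1$. We have $\int\dv(u_k^2WH)\,d\theta=0$. Since $u_k\le\sqrt p$, each term of the expanded integrand converges in $L^1$ to the corresponding term of $\dv(pWH)$.
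\end{proof}

\section{Proofs of the Optimality Results}
\label{ap:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The inequality was proved in Section~\ref{se:bound}. We construct the extremal model by compactness and separation.

Let $\Sph=\RR^n\cup\{\infty\}$ be the one-point compactification, and let $\cQ$ be the set of measurable families $(Q_\theta)$ of probability measures on $\Sph$, modulo null sets. For $\Gamma\in L^1(\Theta;C(\Sph))$, write $\ip{\Gamma,Q}=\iint\Gamma(\theta,a)\,Q_\theta(da)\,d\theta$. The set $\cQ$ is convex, and it is compact in the weakest topology that makes these pairings continuous. This is the standard compactness theorem for Young measures \cite[Ch.~IV]{warga}. Define
\[
R_k(Q)=\ip{p\min(\|a-\theta\|^2,k),Q},\qquad R(Q)=\sup_kR_k(Q),
\]
where $\|\infty-\theta\|=\infty$.

Consider the test pairs for which $s$ and $D_\theta s$ extend continuously to $\Theta\times\Sph$. Let $\cQ_0$ consist of those $Q$ with $\ip{\Gamma,Q}\ge0$ for all such pairs. This set is compact and convex. It is nonempty, since by \eqref{eq:basic} it contains $Q_\theta\equiv\delta_0$. The lower semicontinuous function $R$ therefore attains a minimum $R_*\in[0,\infty]$ on $\cQ_0$.

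\emph{Step 1: every $Q\in\cQ_0$ is a model in $\cM(J)$.} Fix $T\in C(\Sph)$, a unit vector $v$, and constants $c,d$. Take $\Lambda=\chi vv^T$ with $0\le\chi\in C_c^\infty(\Theta)$, and $s=(cT(a)+d)v$. Since $\chi$ is arbitrary, the condition $\ip{\Gamma,Q}\ge0$ says that
\[
2c\,\partial_vm_T\le E\{(cT+d)^2;\theta\}+v^TJv
\]
in the sense of distributions. Taking $c=\pm1$ shows that $\partial_vm_T$ is a locally bounded function. The inequality then holds a.e.\ for a countable dense set of $(c,d,v)$, and hence for all $(c,d,v)$ off a single null set. Setting $d=-cm_T(\theta)$ and optimizing over $c$ gives \eqref{eq:cr}, so Lemma~\ref{le:model} applies.

\emph{Step 2: $B\ge R_*$.} Let $c<R_*$. The closed sets $\{R_k\le c\}$ and $\{\ip{\Gamma,Q}\ge0\}$, taken over all $k$ and all pairs as above, have no common point. By compactness the same is true for one value of $k$ and finitely many $\Gamma_1,\dots,\Gamma_m$. Thus the compact convex set
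\[
\big\{(R_k(Q)-c,\,-\ip{\Gamma_1,Q},\dots,-\ip{\Gamma_m,Q}):Q\in\cQ\big\}
\]
is disjoint from the nonpositive orthant. Strict separation gives $t_0,\dots,t_m\ge0$ with
\[
t_0(R_k(Q)-c)-\sum_jt_j\ip{\Gamma_j,Q}>0\quad\text{for all }Q\in\cQ .
\]
Evaluating at a point of $\cQ_0$ shows that $t_0>0$. Absorbing $t_j/t_0$ into the weight $\Lambda_j$, we obtain $R(Q)-\sum_j\ip{\Gamma_j,Q}>c$ on $\cQ$.

We next merge the pairs $(\Lambda_j,s_j)$ into one. Choose $0\le\chi\in C_c^\infty(\Theta)$ equal to $1$ on the supports of all $\Lambda_j$, and put
\[
\Lambda=\sum_j\Lambda_j+\eps\chi I,\qquad s=\Big(\sum_j\Lambda_j+\eps I\Big)^{-1}\sum_j\Lambda_js_j .
\]
This is a test pair, and $\Lambda s=\sum_j\Lambda_js_j$. Also,
\[
\sum_js_j^T\Lambda_js_j-s^T\Lambda s=\sum_j(s_j-s)^T\Lambda_j(s_j-s)+\eps\chi\|s\|^2\ge0 .
\]
Hence $\Gamma\le\sum_j\Gamma_j+\eps\chi\Tr J$, and so $R(Q)-\ip{\Gamma,Q}>c-\eps\int\chi\Tr J$ on $\cQ$.

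The bracket in \eqref{eq:osb} is continuous in $a$. Let $a(\theta)$ be the first point in an enumeration of $\mathbb Q^n$ at which it is within $\eps p(\theta)$ of its infimum. This function is measurable. Taking $Q_\theta=\delta_{a(\theta)}$ gives $B\ge c-\eps\int\chi\Tr J-\eps$. Now let $\eps\to0$ and $c\uparrow R_*$.

\emph{Step 3.} If $R_*=\infty$, then $B=\infty$ and every model attains the bound. Otherwise, let $Q$ be a minimizer, modified as in Lemma~\ref{le:model}. Since $p>0$, we have $Q_\theta(\{\infty\})=0$ for a.e.\ $\theta$, and by continuity for every $\theta$. So $Q$ is a model on $\RR^n$ in which $\hth=x$ has MSE $R_*\le B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Start with the extremal model. Replace $x$ by a function of $x$ that takes finitely many values $a_1,\dots,a_k$ and has MSE below $B+\eps/2$. Let $q_j(\theta)$ be the probabilities of these values. By \eqref{eq:diff} and the Cauchy--Schwarz inequality, $\sum_{j:q_j>0}(\partial_vq_j)^2/q_j\le v^TJv$ a.e. Now replace $q_j$ by $(1-\delta)q_j+\delta/k$. Then $q_j\ge\delta/k$, and
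\begin{equation}\label{eq:qnorm}
\Big(\sum_j(\partial_vq_j)^2/q_j\Big)^{1/2}\le\big((1-\delta)\,v^TJv\big)^{1/2}\quad\text{a.e.}
\end{equation}

Take a smooth, locally finite partition of unity $(\chi_i)$ on $\Theta$ with compact supports, and mollifiers $\omega_i$. The probability vector $\tilde q=\sum_i\chi_i\,(q*\omega_i)$ is smooth and positive, and
\[
\partial_v\tilde q=\sum_i\chi_i\,(\partial_vq)*\omega_i+\sum_i(\partial_v\chi_i)(q*\omega_i-q).
\]
The two sides of \eqref{eq:qnorm} are norms of $\partial_vq$ and of $v$, and these norms vary continuously with $\theta$. Apply the triangle inequality and uniform continuity on a neighborhood of each support. If the radii of the $\omega_i$ are small enough, we get $|\tilde q_j-q_j|\le\delta$ and a Fisher information $\tilde F\preceq(1-\delta/2)J$ everywhere. The two modifications change the MSE by at most $2\delta\sum_jE\{\|a_j-\theta\|^2\}$, which is below $\eps/2$ for small $\delta$.

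Finally, $J-\tilde F$ is a continuous Riemannian metric on $\Theta$. By Nash's theorem \cite{nash}, every smooth manifold with a continuous Riemannian metric has a $C^1$ isometric immersion into some Euclidean space. So there is a $C^1$ map $z:\Theta\to\RR^d$ with $Dz^TDz=J-\tilde F$. Append to the measurement an independent observation distributed as $N(z(\theta),I)$. The total Fisher information is then $J$, and the MMSE does not increase.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:minimax}]
Let $c=\sup_pB(p,J)$. By Theorem~\ref{th:main}, every worst-case risk is at least $c$, so we may assume that $c<\infty$. The set $\cQ_0$ does not depend on $p$. Write $R_k^p$ to indicate the prior. Suppose that, for some $k$ and $p_1,\dots,p_m$, no $Q\in\cQ_0$ satisfies all the inequalities $R_k^{p_j}(Q)\le c$. Separation then gives a convex combination $p$ of the $p_j$ with $R_k^p>c$ on $\cQ_0$. This implies $B(p,J)>c$, a contradiction.

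By compactness, a single $Q\in\cQ_0$ therefore has $R^p(Q)\le c$ for every $p$. Its risk is at most $c$ for a.e.\ $\theta$. After the modification of Lemma~\ref{le:model}, the risk is lower semicontinuous in $\theta$, so it is at most $c$ everywhere.
\end{proof}

\section{Proof of Theorem~\ref{th:sdp}}
\label{ap:sdp}

Projecting an estimator onto the closure of $\Theta$ does not increase its error, so we consider only estimators with values there. By \eqref{eq:diff}, the risk $\mathcal R(\theta)=E\{(\hth-\theta)^2;\theta\}$ satisfies $|\mathcal R'|\le2L+L^2\sqrt{J_0}$. By Theorem~\ref{th:main}, it therefore suffices to show that $\beta_m$ is the infimum of $\sum_ip_i\mathcal R(\theta_i)$ over models in $\cM(J)$ and estimators.

Given a model and an estimator, form the Gram matrix of the $2m$ vectors $\psi_{\theta_i}$ and $\hth\psi_{\theta_i}$. It has the required block form, and its objective value is $\sum_ip_i\mathcal R(\theta_i)$. The points $\psi_{\theta_i}$ and $\psi_{\theta_{i+1}}$ are joined by a curve of length at most $d_i/2$ on the unit sphere, so $G_{i,i+1}\ge c_i$.

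Conversely, write a feasible block matrix as the Gram matrix of vectors $u_1,\dots,u_m,\xi_1,\dots,\xi_m$. Let $\Pi$ be the projection onto the span of the $u_i$. Since $\ip{u_i,\xi_j}=\ip{\xi_i,u_j}$, the rule $Tu_i=\Pi\xi_i$ defines a symmetric operator on this span. Let $(e_k)$ be an orthonormal eigenbasis of $T$, with eigenvalues $a_k$, and set $\psi_{\theta_i}(k)=|\ip{u_i,e_k}|$. These are nonnegative unit vectors, and
\[
\sum_k(a_k-\theta_i)^2\psi_{\theta_i}(k)^2=\|\Pi(\xi_i-\theta_iu_i)\|^2\le Y_{ii}-2\theta_iX_{ii}+\theta_i^2 .
\]
Also $\ip{\psi_{\theta_i},\psi_{\theta_{i+1}}}\ge G_{i,i+1}\ge c_i$, so the angle between consecutive vectors is at most $d_i/2$. Join them by great-circle arcs, traversed at speed at most $\sqrt J/2$, and keep $\psi$ constant outside $[\theta_1,\theta_m]$. This is a model in $\cM(J)$. The estimator $\hth(k)=a_k$, projected onto the closure of $\Theta$, does at least as well as the feasible point.\hfill$\square$

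\section{Proof of Theorem~\ref{th:eq}}
\label{ap:eq}

Take the extremal model of Theorem~\ref{th:main}. Let $T_k$ equal $x$ when $\|x\|\le k$, and $0$ otherwise. Put $m_k=E\{T_k;\theta\}$, $b_k=m_k-\theta$ and $M_k=Dm_k$. By \eqref{eq:diff}, $M_k=2\int(T_k-m_k)\psi\nabla\psi^Td\nu$. Expanding the square gives
\begin{equation}\label{eq:resid}
E\{\|T_k-\theta\|^2;\theta\}-\CRB[b_k,\theta]
=\big\|(T_k-m_k)\psi-2M_kJ^{-1}\nabla\psi\big\|^2+\Tr\big(M_kJ^{-1}(J-F)J^{-1}M_k^T\big).
\end{equation}
Both terms on the right are nonnegative, and the MSE of $T_k$ tends to $B$. Hence $B\ge B_0$.

Suppose $B=B_0$. Then $Z[b_k]\to B_0$, and the parallelogram law shows that $b_k\to\bar b$ in $L^2(p)$. So $E\{x;\theta\}=m(\theta)$ a.e. Since $p$ is locally bounded below, $m_k\to m$ and $M_k\to2\int x\psi\nabla\psi^Td\nu$ in $L^2_{\rm loc}$, and the latter limit equals $M$ on $U$. The $p$-average of \eqref{eq:resid} tends to zero. By Fatou's lemma,
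\begin{equation}\label{eq:ode}
2\nabla\psi=JM^{-1}(x-m)\psi\quad\text{for a.e. }\theta\in U .
\end{equation}
Inserting this into the formula for $M$ gives $\Cov(x;\theta)=MJ^{-1}M^T$ a.e. Fix $\theta_0\in U$ at which this holds.

Restrict $\psi$ to a bounded set of values of $x$. The right side of \eqref{eq:ode} is then continuous in $\theta$, so the restriction is $C^1$ and satisfies a linear differential equation along every smooth path in $U$. Solving this equation along a path from $\theta_0$ to $\theta$ gives
\[
f(x;\theta)=f(x;\theta_0)\exp(\eta^Tx-\kappa),
\]
where $\eta$ and $\kappa$ are the line integrals of $M^{-T}J$ and $m^TM^{-T}J$. Because $\Cov(x;\theta_0)$ is nonsingular, $\eta$ and $\kappa$ do not depend on the path. Thus $D\eta=M^{-T}J$. In particular $\eta(U)$ is open, so the mean of the family is continuous, and \eqref{eq:nef} holds throughout $U$.

Conversely, a family satisfying \eqref{eq:nef} on $\Theta$ has $M=\Cov(x;\theta)D\eta$. Its covariance is therefore $MJ^{-1}M^T$, and its Fisher information is $D\eta^TM=J$. The estimator $x$ has MSE $Z[\bar b]$, so $B\le B_0$.\hfill$\square$

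\section{Proof of Theorem~\ref{th:high}}
\label{ap:high}

Put $\eps=N^{-1/2}$. By Lemma~\ref{le:ibp}, the functional \eqref{eq:obb} for the information $NJ$ is
\[
Z[b]=\eps^2E\{\Tr W\}-\eps^4E\{\|g\|^2\}+E\{\|b-\eps^2g\|^2\}+\eps^2E\{\Tr(Db\,W\,Db^T)\}.
\]
The last two terms are nonnegative. Taking $b=\eps^2\beta$, with $\beta\in C_c^\infty$ close to $g$ in $L^2(p)$, proves \eqref{eq:B0exp}. We turn to \eqref{eq:Bexp}.

\subsection{A Second Formula for $K$}

Define $C_{lij}=\sum_kW_{lk}\partial_kW_{ij}$, and write $C_l$ for the matrix $(C_{lij})_{ij}$. We claim that
\begin{equation}\label{eq:K2}
K=\min_T\frac12\sum_l\Tr\big[(J(C_l-T_l))^2\big],
\end{equation}
where $T$ ranges over tensors that are symmetric in all three indices.

The right side is invariant under rotations, so we may take $W$ diagonal at the point in question. Then $C_{lij}=-w_iw_jw_l\,\partial_lJ_{ij}$. Write $T_{lij}=-w_iw_jw_l\tau_{lij}$ and average over cyclic permutations of the indices. The objective becomes
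\[
\frac16\sum_{i,j,l}w_iw_jw_l\Big[w_l(\partial_lJ_{ij}-\tau_{lij})^2+w_i(\partial_iJ_{jl}-\tau_{lij})^2+w_j(\partial_jJ_{li}-\tau_{lij})^2\Big].
\]
Each bracket is minimized by the weighted mean of the three derivatives, and this mean is symmetric in $i,j,l$. The identity $\min_\tau\sum_aw_a(d_a-\tau)^2=\sum_{a<b}w_aw_b(d_a-d_b)^2/\sum_aw_a$ now gives \eqref{eq:K}.

From here on, $T(\theta)$ denotes the minimizer in \eqref{eq:K2}, and $\Delta=C-T$. Both are smooth, with bounded derivatives.

\subsection{Upper Bound}

Let $\Sigma=W+\eps^2G$, where the symmetric matrix function $G$ is chosen below. Let $\gamma(y)$ be the $N(0,\Sigma)$ density. Define the cubic Hermite polynomial $P$ and the function $\phi$ by
\[
P=-\frac1{6\gamma}\sum_{l,i,j}T_{lij}\frac{\partial^3\gamma}{\partial y_l\partial y_i\partial y_j},\qquad
\phi(\theta,y)=c\sqrt\gamma\,\big(1+\tfrac12\eps P\big),
\]
where $c(\theta)=1+O(\eps^2)$ normalizes $\phi$ in $L^2(dy)$. The measurement is $x=\theta+\eps y$, where $y$ has density $\phi^2$. Since $P$ is odd and is orthogonal to linear functions, $E\{y;\theta\}=0$.

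Put $\zeta=2(\eps\nabla_\theta-\nabla_y)\phi$ and $\Phi=\int\zeta\zeta^Tdy$. Passing from $\phi$ to $|\phi|$ does not increase distances, so the Fisher information of $x$ is at most $N\Phi$. All integrals below are Gaussian moments of polynomials. They are smooth in $\eps$, and the error terms are uniform in $\theta$.

The substitution $(\eps,y)\to(-\eps,-y)$ shows that $\Phi$ is even in $\eps$. Hence $\Phi=\Sigma^{-1}+\eps^2G_0+O(\eps^4)$, where $G_0$ does not depend on $G$. Fix $\delta>0$ and choose $G=W(G_0+\delta I)W$. Then
\[
\Phi=J-\eps^2\delta I+O(\eps^4),
\]
so the model is in $\cM(NJ)$ for large $N$.

Integration by parts gives $\int y\phi\,\zeta^Tdy=I$. Therefore
\[
E\{\|y\|^2;\theta\}=\Tr W+\|y\phi-W\zeta\|^2+\eps^2\delta\Tr W^2+O(\eps^4).
\]
Up to $O(\eps^2)$ in $L^2(dy)$, we have $y\phi-W\zeta=\eps\sqrt\gamma\,W(\nabla_yP-\nabla_\theta\log\gamma)$. To the same order, the $l$th component of this vector is
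\[
-\tfrac12\eps\sqrt\gamma\,\big(z^T\Delta_lz-\Tr(\Delta_lJ)\big),\qquad z=Jy .
\]
For $z\sim N(0,J)$, the variance of $z^T\Delta_lz$ is $2\Tr[(J\Delta_l)^2]$. By \eqref{eq:K2}, it follows that $\|y\phi-W\zeta\|^2=\eps^2K+O(\eps^3)$.

Finally, use the estimator $\hth=x+\eps^2\beta(x)$ with $\beta\in C_c^\infty(\RR^n)$. A Taylor expansion of $\beta$ and Lemma~\ref{le:ibp} give
\[
\MSE=\eps^2E\{\Tr W\}+\eps^4E\{K+\delta\Tr W^2+\|\beta\|^2-2g^T\beta\}+O(\eps^5).
\]
Letting $N\to\infty$, and then $\delta\to0$ and $\beta\to g$ in $L^2(p)$, proves the upper bound in \eqref{eq:Bexp}.

\subsection{Lower Bound}

For each $N$, choose a model in $\cM(NJ)$ and a bounded estimator whose MSE is at most $B(p,NJ)+N^{-3}$. Let $S=2\nabla\psi/\psi$ be the score, and define
\[
y=(\hth-\theta)/\eps,\qquad U=\eps(WS+g),\qquad e=y-U .
\]
Since $E\{S;\theta\}=0$ and $E\{SS^T;\theta\}\preceq NJ$, we have $E\{\|U\|^2\}\le E\{\Tr W\}+\eps^2E\{\|g\|^2\}$.

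Let $h(\theta,y)\in\RR^n$ be smooth with bounded derivatives, and either bounded or equal to $y$. Apply Lemma~\ref{le:ibp} to $H=E\{h;\theta\}$, using \eqref{eq:diff}. This gives
\begin{equation}\label{eq:hU}
E\{h^TU\}=E\{\Tr(WD_yh)\}-\eps E\{\Tr(WD_\theta h)\}.
\end{equation}
The choice $h=y$ yields $E\{y^TU\}=E\{\Tr W\}$, and consequently
\begin{equation}\label{eq:excess}
N^2\MSE-NE\{\Tr W\}+E\{\|g\|^2\}\ge\eps^{-2}E\{\|e\|^2\}.
\end{equation}
It remains to show that the lower limit of the right side is at least $E\{K\}$.

Introduce the operators $\mathcal D_i=y_i-\sum_kW_{ik}\,\partial/\partial y_k$, which commute with one another. Then \eqref{eq:hU} reads
\begin{equation}\label{eq:stein}
E\{h^Te\}=E\Big\{\sum_l\mathcal D_lh_l\Big\}+\eps E\{\Tr(WD_\theta h)\}.
\end{equation}
By \eqref{eq:excess} and the upper bound, $E\{\|e\|^2\}\to0$ and $E\{\|y\|^2\}$ is bounded. So the laws of $(\theta,y)$ are tight. By \eqref{eq:stein}, every limit law satisfies $E\{\sum_l\mathcal D_lh_l\}=0$ for all $h\in C_c^\infty$. The conditional law $\mu_\theta$ of $y$ then solves $W\nabla_y\mu_\theta+y\mu_\theta=0$ in the sense of distributions, for a.e.\ $\theta$. This is Stein's characterization of $N(0,W)$. Thus $(\theta,y)$ converges weakly to the law with $\theta\sim p$ and $y\,|\,\theta\sim N(0,W)$, whose expectation we denote by $E_\infty$.

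We now choose $h$ so that the first term on the right of \eqref{eq:stein} vanishes exactly. Put $A_l=-\frac12J\Delta_lJ$. The optimality of $T$ in \eqref{eq:K2} says that $A$ is orthogonal to all symmetric tensors, that is,
\begin{equation}\label{eq:cyc}
A_{lij}+A_{ijl}+A_{jli}=0 .
\end{equation}
Let $\chi\in C_c^\infty(\RR^n)$ equal $1$ near the origin, and for $R\ge1$ set
\[
h_l=\frac23\sum_{i,j}(A_{lij}-A_{ilj})\,\mathcal D_i\big[y_j\chi(y/R)\big].
\]
The coefficient is antisymmetric in $(l,i)$ and the operators commute, so $\sum_l\mathcal D_lh_l=0$. By \eqref{eq:stein},
\[
\eps^{-2}E\{\|e\|^2\}\ge2\eps^{-1}E\{h^Te\}-E\{\|h\|^2\}=E\{2\Tr(WD_\theta h)-\|h\|^2\}.
\]
The last integrand is bounded and continuous. Hence
\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}\eps^{-2}E\{\|e\|^2\}\ge E_\infty\{2\Tr(WD_\theta h)-\|h\|^2\}.
\end{equation}

Now let $R\to\infty$. By \eqref{eq:cyc}, $h_l$ tends to $\sum_{i,j}A_{lij}(y_iy_j-W_{ij})$. Its $\theta$-derivatives converge as well, and everything is bounded by a fixed polynomial in $y$. For the limiting function,
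\begin{align*}
E_\infty\{\|h\|^2\mid\theta\}&=2\sum_l\Tr[(A_lW)^2]=K,\\
E_\infty\{\Tr(WD_\theta h)\mid\theta\}&=-\sum_l\Tr(A_lC_l)=-\sum_l\Tr(A_l\Delta_l)=K .
\end{align*}
So the right side of \eqref{eq:liminf} tends to $E\{K\}$, as required.\hfill$\square$

\section{Proof of Theorem~\ref{th:unif}}
\label{ap:unif}

By scaling we may take $\sigma=1$, so that $r\le1$. Let $\ip{\cdot}$ denote the average over $(-r,r)$, with associated inner product $\ip{\cdot,\cdot}$ and norm $\|\cdot\|$. Put
\[
\alpha=\ip{\theta\sin\theta}=\frac{\sin r}r-\cos r,\qquad\ell(\theta)=\int_\theta^r\tau\cos\tau\,d\tau .
\]
The binary model in the theorem has Fisher information $1$, and the estimator $\alpha x$ has MSE $r^2/3-\alpha^2$. We must show that no model does better.

For $t\in\RR$ and Lipschitz functions $\phi,z$, define
\[
Q_t(\phi,z)=4\ip{\ell\phi',z'}+\ip{(2\theta\sin\theta-\ell-\alpha-2t\theta+\alpha t^2)\phi,z},
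\]
and write $Q_t(\phi)=Q_t(\phi,\phi)$. We claim that $Q_t(\phi)\ge0$ for all $t$ and $\phi$.

The claim implies the theorem. By approximation, it suffices to consider an estimator with finitely many values $a_j$. Let $\phi_j(\theta)^2$ be their probabilities, with $\phi_j\ge0$. Then $\sum_j\phi_j^2=1$ and $4\sum_j\phi_j'^2\le1$. Since $\ell\ge0$,
\[
0\le\alpha\sum_jQ_{a_j/\alpha}(\phi_j)\le\alpha\ip{2\theta\sin\theta-\alpha}+\MSE-\frac{r^2}3=\alpha^2+\MSE-\frac{r^2}3 .
\]

\emph{Step 1: eliminating $t$.} Let $e_0=\cos(\theta/2)$, $e_1=\sin(\theta/2)$ and $\phi_\pm=(e_0\pm e_1)/\sqrt2$. Let $\Pi$ be the projection onto their span. We have $\phi_\pm''=-\phi_\pm/4$ and $2\phi_\pm'\cos\theta=(\pm1-\sin\theta)\phi_\pm$. Since $\ell(\pm r)=0$, integration by parts shows that $Q_{\pm1}(\phi_\pm,z)=0$ for every $z$. Consequently,
\[
Q_t(\phi_\pm,z)=(t\mp1)\ip{(\alpha(t\pm1)-2\theta)\phi_\pm,z}.
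\]
Write $\phi=c_+\phi_++c_-\phi_-+z$ with $\Pi z=0$, and put $\xi=c_+(t-1)\phi_++c_-(t+1)\phi_-$. Using $\|\phi_\pm\|^2=\frac12$, $\ip{\theta\phi_\pm^2}=\pm\alpha/2$ and $\ip{\theta\phi_+\phi_-}=0$, we obtain
\[
Q_t(\phi)=\alpha\|\xi\|^2-4\ip{\xi,\theta z}+Q_0(z)-2t\ip{z,\theta z}+\alpha t^2\|z\|^2 .
\]
Here $\xi$ is in the range of $\Pi$ and $z$ is orthogonal to it. Completing the squares in $\xi$ and in $tz$ gives
\begin{align}
\alpha Q_t(\phi)&\ge\alpha Q_0(z)-4\|\Pi(\theta z)\|^2-\|(I-\Pi)(\theta z)\|^2\notag\\
&=4\alpha\ip{\ell z'^2}-\ip{Yz^2}-3\|\Pi(\theta z)\|^2,\label{eq:three}
\end{align}
where $Y=\theta^2-\alpha(2\theta\sin\theta-\ell-\alpha)$.

\emph{Step 2: estimating the three terms.} Let $z_e$ and $z_o$ be the even and odd parts of $z$, so that $z_e\perp e_0$ and $z_o\perp e_1$. For $r\le1$ we have
\[
0.3r^2\le\alpha\le\frac{r^2}3,\qquad\frac{r^2-\theta^2}2\cos r\le\ell\le\frac{r^2-\theta^2}2,\qquad\frac78\le e_0\le1,\qquad\frac{23}{24}\le\frac{2e_1}\theta\le1 .
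\]

For the first term, note that $|1-\frac{16}{15}e_0|\le\frac1{15}$ and $|\theta-\frac{32}{15}e_1|\le\frac1{15}|\theta|$. Hence the projection of $z$ onto $\mathrm{span}\{1,\theta\}$ has norm at most $\|z\|/15$. The Legendre operator has eigenvalues $0,2,6,\dots$, and its first two eigenfunctions are $1$ and $\theta$. It follows that $\ip{(r^2-\theta^2)z'^2}\ge6\cdot\frac{224}{225}\|z\|^2$, and so
\[
4\alpha\ip{\ell z'^2}\ge3.58\,r^2\cos r\,\|z\|^2 .
\]

For the second term, $\theta\sin\theta\ge\frac56\theta^2$ gives $Y\le(1-\frac53\alpha)\theta^2+\frac12\alpha(r^2-\theta^2)+\alpha^2$. This bound is affine in $\theta^2$. It is at most $\frac5{18}r^4$ at $\theta=0$, and at most $r^2(1-\frac43\alpha)$ at $\theta=r$. Therefore
\[
Y\le r^2(1-0.4r^2).
\]

For the third term,
\[
\|\Pi(\theta z)\|^2=\frac{\ip{z_o,\theta e_0}^2}{\|e_0\|^2}+\frac{\ip{z_e,\theta e_1}^2}{\|e_1\|^2}.
\]
Since $\|e_0\|^2\ge\frac{11}{12}$, the first fraction is at most $\frac4{11}r^2\|z_o\|^2$. In the second, put $k=\theta\tan(\theta/2)$. Then $\ip{z_e,\theta e_1}=\ip{z_e,(k-\ip k)e_0}$. The function $k$ is a power series in $\theta^2$ with nonnegative coefficients, so its derivative with respect to $\theta^2$ lies between $0$ and $\frac12\tan\frac12+\frac14\sec^2\frac12<0.6$. Thus $\Var k\le0.36\Var(\theta^2)=0.032\,r^4$. Also $\|e_1\|^2\ge(\frac{23}{24})^2r^2/12$, so the second fraction is at most $0.42\,r^2\|z_e\|^2$. Altogether,
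\[
\|\Pi(\theta z)\|^2\le0.42\,r^2\|z\|^2 .
\]

Substituting the three estimates into \eqref{eq:three}, we find
\[
\alpha Q_t(\phi)\ge r^2\big(3.58\cos r+0.4r^2-2.26\big)\|z\|^2 .
\]
The expression in parentheses decreases on $[0,1]$ and exceeds $0.07$ at $r=1$. This proves the claim.\hfill$\square$

\end{document}
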